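# Anisotropic scale invariance and the Lifshitz point at three-loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We carry out the complete three-loop renormalization of the $O(N)$ model at an anisotropic Lifshitz point on the line $d=m+3$, where $m$ is the anisotropy index. This yields the correlation length, crossover and correction-to-scaling exponents to third order in $\epsilon=4+m/2-d$, one order beyond existing results, both on this line and at fixed $m=2$. All coefficients are obtained in closed form, apart from one convergent integral evaluated by quadrature. The same data determine a third-order expansion that reaches the uniaxial point $(d,m)=(3,1)$. For a scalar order parameter we estimate there $\nu_\perp=0.73(2)$, $\eta_\perp=0.096(10)$ and $\theta=0.476(5)$. We compare these values with the nonperturbative renormalization group and with published Monte Carlo data.

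## I. Introduction

At a Lifshitz point a disordered, a uniformly ordered and a modulated phase meet, and the $m$ directions that admit modulation scale differently from the remaining ones [1,2]. The main example is the uniaxial point of the three-dimensional ANNNI model, whose exponents are still poorly known.

De Polsi and Jakubczyk [3] recently located the corresponding fixed point within a derivative expansion of the nonperturbative renormalization group (RG). They found $\theta=0.455(11)$, $\nu_\perp=0.679(12)$, $\eta_\perp=0.125(31)$ and $\eta_\parallel=-0.12(3)$. By hyperscaling this implies $\alpha\approx0.33$, whereas the simulations of Pleimling and Henkel give $\alpha=0.18(2)$ [4]. The $1/N$ expansion is known only to first order [5]. The $\epsilon$ expansion has remained at second order since the work of Mergulhão and Carneiro [6] and of Diehl and Shpot [7,8]. Some higher-loop terms appear in Ref. [9], but they rest on uncontrolled approximations to the integrals, of the kind criticized in Ref. [8]. To our knowledge, the three-loop beta function has not been computed at any anisotropic Lifshitz point.

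The purpose of this paper is to supply it, together with the thermal exponents that depend on it. We borrow from Ref. [6] the idea of keeping three perpendicular dimensions and continuing in $m$. The propagator is then Gaussian in the parallel coordinates [6–8]. We show that, as a result, every three-loop graph except the tetrahedron reduces to dilogarithms.

The three-loop coefficients are exact for $d=m+3$ and for $m=2$. We do not compute them at fixed $m=1$, and the values in $(d,m)=(3,1)$ are extrapolations with estimated errors. All numbers were obtained by hand from the formulas shown.

In Sec. II we define the model, and in Sec. III we set up its renormalization. In Sec. IV we evaluate the graphs, derive the exponents and discuss the uniaxial point. Sec. V contains a summary.

## II. The Landau-Ginzburg model and anisotropic scale invariance

We consider an $N$-component field with the action

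$$
S=\int d^{d-m}x_\perp\,d^mx_\parallel\Big[\tfrac12(\nabla_\perp\phi)^2+\tfrac{W_0}{2}(\Delta_\parallel\phi)^2+\tfrac{\rho_0}{2}(\nabla_\parallel\phi)^2+\tfrac{\tau_0}{2}\phi^2+\tfrac{u_0}{4!}(\phi^2)^2\Big].\tag{1}
$$

In dimensional regularization the Lifshitz point lies at $\rho_0=\tau_0=0$. Let $p$ and $q$ denote perpendicular and parallel momenta. The critical inverse propagator behaves as $p^{2-\eta_\perp}$ for $q=0$ and as $q^{4-\eta_\parallel}$ for $p=0$. The correlation length exponents obey

$$
\theta=\frac{\nu_\parallel}{\nu_\perp}=\frac{2-\eta_\perp}{4-\eta_\parallel}.\tag{2}
$$

The crossover exponent $\varphi$ is defined by the scaling variable $\rho_0/|\tau_0|^{\varphi}$. We write $\omega$ for the correction-to-scaling exponent of the quartic coupling, referred to perpendicular lengths.

Each exponent $F$ has an expansion

$$
F=f_0+f_1\epsilon+f_2(m)\epsilon^2+f_3(m)\epsilon^3+\dots,\tag{3}
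$$

where $f_0$ and $f_1$ do not depend on $m$, and $f_2(m)$ is given in Ref. [8]. Our target is $f_3$.

## III. Renormalization group with three perpendicular dimensions

### A. Feynman rules

We set $d-m=3$, so that $m=2-2\epsilon$. For $W_0=1$ and $x=|x_\perp|$, the propagator is

$$
G(x,q)=\frac{e^{-q^2x}}{4\pi x},\qquad G(x,x_\parallel)=(4\pi x)^{-1-m/2}e^{-x_\parallel^2/4x}.\tag{4}
$$

All parallel integrations are therefore Gaussian. By the matrix-tree theorem, an $L$-loop graph at zero external momentum equals $c_0^L I$, with $c_0=(4\pi)^{-1}(8\pi)^{-m/2}$ and

$$
I=\int\prod_{v}\frac{d^3x_v}{4\pi}\ \prod_e\frac1{x_e}\ \Big(\frac{U}{2^L}\Big)^{\epsilon-1}.\tag{5}
$$

Here $v$ runs over all vertices but one, and $x_e$ is the perpendicular length of the line $e$. The Symanzik polynomial is $U=\sum_T\prod_{e\notin T}x_e$, summed over spanning trees.

A two-point graph carries the extra factor $e^{ip\cdot r}e^{-Rq^2}$. Here $r$ joins the two external vertices, and $R$ is the resistance between them when each line has resistance $x_e$.

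Two rules will be used repeatedly.

1. For a vertex at distances $a,b$ from two points a distance $r$ apart, $d^3x/4\pi=ab\,da\,db/(2r)$, with $|a-b|<r<a+b$.
2. Two single lines in series enter $U$ only through $A=a+b$. By rule 1, they act as one line of length $A$ with measure $\frac12dA$ on $A>r$.

### B. Renormalization

We use minimal subtraction. The five terms of Eq. (1) acquire factors $Z_\perp,Z_\parallel,Z_\rho,Z_\tau,Z_g$. A rescaling of $x_\perp$ shows that the expansion parameter is $g=c_0uW^{-1/2}\mu^{-\epsilon}$, where $\mu$ is the square of a parallel momentum. Its bare counterpart is proportional to $\mu^\epsilon gZ_gZ_\perp^{-3/2}Z_\parallel^{-1/2}$. Hence, with $\gamma_i=-g\partial_g\operatorname{Res}_{\epsilon=0}Z_i$,

$$
\beta_g=g\big(-\epsilon-\gamma_g+\tfrac32\gamma_\perp+\tfrac12\gamma_\parallel\big).\tag{6}
$$

At the fixed point and for $q^2\sim\mu$, the four terms of the inverse propagator scale as

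$$
p^2\mu^{-\gamma_\perp},\qquad \mu^{2-\gamma_\parallel},\qquad \rho_0\mu^{1-\gamma_\rho},\qquad \tau_0\mu^{-\gamma_\tau}.
$$

Balancing them gives

$$
\begin{gathered}
\theta^{-1}=2+\gamma_\perp-\gamma_\parallel,\qquad \eta_\perp=2\theta\gamma_\perp,\qquad \eta_\parallel=2\gamma_\parallel,\\
\nu_\perp^{-1}=2\theta(2-\gamma_\parallel+\gamma_\tau),\qquad \varphi/\nu_\perp=2\theta(1-\gamma_\parallel+\gamma_\rho),\qquad \omega=2\theta\beta_g'.
\end{gathered}\tag{7}
$$

The factors $Z_g$ and $Z_\tau$ follow from vacuum graphs whose vertices are derivatives of $V=\tau\phi^2/2+g(\phi^2)^2/4!$ [10]. Power counting selects the same graphs as in the isotropic theory [11]. Tadpoles vanish, and graphs that factorize at a vertex have no simple pole after subtraction. The remaining graphs are listed in Table I.

**Table I.** Graphs, their symmetry factors $s_\Gamma$, and the coefficients of $g^{L+1}\phi^4$ and $\tau g^L\phi^2$ in the contraction $T_\Gamma$ of their vertices. We use $S_a=(3N^2+22N+56)/81$ and $S_b=(N^2+20N+60)/81$.

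| $\Gamma$ | lines | $s_\Gamma$ | $\phi^4$ | $\tau\phi^2$ |
|---|---|---|---|---|
| 1 | $(12)^2$ | 4 | $(N+8)/36$ | $(N+2)/3$ |
| 2 | $(12)(13)(23)^2$ | 4 | $(5N+22)/54$ | $(N+2)/3$ |
| 3 | $(12)(14)(23)^2(34)^2$ | 8 | $S_a/2$ | $(N+2)(N+8)/27$ |
| 4 | $(12)^2(23)(34)^2(14)$ | 16 | $S_b$ | 0 |
| 5 | $(12)(13)(23)^2(24)(34)$ | 8 | $S_a/4$ | $(N+2)^2/9$ |
| 6 | $(12)(13)(23)(24)^2(34)$ | 2 | $S_b/2$ | $(N+2)(N+8)/27$ |
| 7 | $(12)(23)(34)(14)^3$ | 12 | $(N+2)(N+8)/108$ | $(N+2)^2/9$ |
| 8 | tetrahedron | 24 | $(5N+22)/27$ | 0 |

Let $\bar I_\Gamma$ be the pole part of $I_\Gamma$ after subtraction of subdivergences. Then

$$
-\gamma_\tau\frac{\tau\phi^2}{2}-\gamma_g\frac{g\phi^4}{4!}=\sum_\Gamma(-1)^{L+1}\frac{L\operatorname{Res}\bar I_\Gamma}{s_\Gamma}\,T_\Gamma ,\tag{8}
$$

up to a field-independent term. The quantity $\bar I_\Gamma$ does not depend on the infrared cutoff, provided the same cutoff is applied to the counterterm graphs [12]. We choose the cutoff separately for each graph.

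## IV. Lifshitz point at three-loop order

Throughout, $\ell=\ln\frac43$.

### A. Vertex graphs

**Graphs 1 and 2.** The bubble is $I_1=\int_0^1dx\,x^{\epsilon-1}=1/\epsilon$.

In graph 2, let $c$ be the length of the double line and $A$ that of the chain of single lines. With $X=(A+c/2)/2$ we have $U/4=cX$, and $A>c$ becomes $c<4X/3$. The cutoff $X<1$ gives

$$
I_2=\frac{(4/3)^\epsilon}{2\epsilon^2},\qquad \bar I_2=-\frac1{2\epsilon^2}+\frac{\ell}{2\epsilon}.\tag{9}
$$

This reproduces the two-loop constant $J_u(2)=\ell$ of Ref. [8].

**Graphs 3 and 4.** Both graphs are quadrilaterals with two double sides. Permuting the four side vectors changes neither the measure nor $U$, so $I_3=I_4$.

Let $b,c$ be the lengths of the double lines, $r$ the length of their vector sum, and $X=[A+(b+c)/2]/2$. Then $U/8=bcX$ and

$$
I_3=\int dX\,db\,dc\,(bcX)^{\epsilon-1}\,\mathrm{Prob}(r<A),
$$

where the probability refers to random directions of the two vectors. We impose $X<1$, set $c=tb$ with $t<1$, and integrate over $b$ and $X$:

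$$
I_3=\frac{(4/3)^{2\epsilon}}{3\epsilon^2}\int_0^1dt\,t^{\epsilon-1}\int_{1-t}^{1+t}\frac{r\,dr}{2t}\Big(\frac{1+t+2r}{3}\Big)^{-2\epsilon}
=\frac{(4/3)^{2\epsilon}}{3\epsilon^3}\big[1+\kappa_3\epsilon^2+O(\epsilon^3)\big].\tag{10}
$$

The $r$ integration is elementary and leaves

$$
\begin{aligned}
\kappa_3&=-\int_0^1\frac{dt}{t^2}\Big[\tfrac38(1+t)^2\ln(1+t)-\tfrac18(3-t)(1-3t)\ln\big(1-\tfrac t3\big)-\tfrac12t(1-t)\Big]\\
&=\tfrac54\mathrm{Li}_2(\tfrac13)+\ln\tfrac32-1-\tfrac{\pi^2}{16}.
\end{aligned}\tag{11}
$$

Subtracting either bubble, and both together, adds $-2I_2/\epsilon+1/\epsilon^3$. Thus

$$
\bar I_3=\bar I_4=\frac1{3\epsilon^3}-\frac{\ell}{3\epsilon^2}+\frac{a_3}{3\epsilon},\qquad a_3=\frac{\ell^2}2+\kappa_3=-0.712238.\tag{12}
$$

**Graph 5.** Two chains of lengths $A$ and $C$ span a double line of length $c$. With $X=(A+c/2)/2$ and $Y=(C+c/2)/2$,

$$
I_5=\int dc\,c^{\epsilon-1}\int_{3c/4<X,Y<1}dX\,dY\,\big(XY-c^2/16\big)^{\epsilon-1}.
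$$

Omitting $c^2/16$ gives $(4/3)^\epsilon/(3\epsilon^3)$. The remainder has no subdivergence, and its pole is

$$
\frac1{3\epsilon}\int_{X,Y>3/4}dX\,dY\Big[\frac1{XY-1/16}-\frac1{XY}\Big]=\frac{\mathrm{Li}_2(1/9)}{3\epsilon}.
$$

The bubble and the two copies of graph 2 contribute the counterterms $-1/\epsilon^3-2\bar I_2/\epsilon$. Therefore

$$
\bar I_5=\frac1{3\epsilon^3}-\frac{2\ell}{3\epsilon^2}+\frac{a_5}{3\epsilon},\qquad a_5=\frac{\ell^2}2+\mathrm{Li}_2(\tfrac19)=0.155741.\tag{13}
$$

**Graph 6.** Let $a=x_{23}$, $b=x_{34}$ and $c=x_{24}$, and let $A>a$ be the length of the chain through vertex 1. Define

$$
C=b+\frac c2,\qquad Y=\frac{a+C}2,\qquad X=\frac12\Big(A+\frac{aC}{a+C}\Big),\qquad \sigma=\frac{a-b}c .
$$

Then $U/8=cXY$. The measure is $\frac12d\sigma\,dc\,dX\,dY$, with $|\sigma|<1$ and $c<4Y/3$.

Put $c=4Yt/3$ and $s=(2\sigma-1)/3$, so that $a=Y(1+ts)$. The condition $A>a$ factorizes into $X>\frac34Y(1+ts)(1-ts/3)$. With $X<1$,

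$$
I_6=\frac{(4/3)^{3\epsilon}}{6\epsilon^2}\int_0^1dt\,t^{\epsilon-1}\,\frac34\int_{-1}^{1/3}ds\,\big[(1+ts)(1-\tfrac{ts}3)\big]^{-2\epsilon}
=\frac{(4/3)^{3\epsilon}}{6\epsilon^3}\big[1+2\kappa_6\epsilon^2+O(\epsilon^3)\big],\tag{14}
$$

where

$$
\kappa_6=\frac34\int_{-1}^{1/3}ds\,\big[\mathrm{Li}_2(-s)+\mathrm{Li}_2(\tfrac s3)\big]=\frac{\pi^2}8-2+2\ln2+\tfrac14\mathrm{Li}_2(\tfrac19)+\mathrm{Li}_2(-\tfrac13).\tag{15}
$$

The counterterms are $-(I_2+\bar I_2)/\epsilon$, which gives

$$
\bar I_6=\frac1{6\epsilon^3}-\frac{\ell}{2\epsilon^2}+\frac{a_6}{3\epsilon},\qquad a_6=\frac{3\ell^2}2+\kappa_6=0.463693.\tag{16}
$$

**Graph 7.** The triple line is quadratically divergent, so we place the cutoff on the parallel momentum $q$ of the single lines, $2q^2>1$. With this cutoff the bubble equals

$$
\frac1{\Gamma(1-\epsilon)}\int_1^\infty dk\,k^{-1-\epsilon},\qquad k=2q^2 .
$$

Let $c$ be the length of the triple line. The ratio of $\int d^3p\,G^3e^{ip\cdot c}$ to $\int d^3p\,G^2$ is $e^{-q^2c}(1+q^2c)/(4q^4)$. The integrand of the bubble is therefore multiplied by

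$$
\big(\tfrac34\big)^{\epsilon-1}\int_0^\infty dc\,c^{2\epsilon-3}e^{-4q^2c/3}\,\frac{1+q^2c}{4q^4}
=\tfrac49\big(\tfrac34\big)^{3\epsilon}q^{-4\epsilon}\big(2\epsilon-\tfrac23\big)\Gamma(2\epsilon-2),
$$

where the integral is defined by analytic continuation in $\epsilon$. It follows that

$$
I_7=-\frac{2}{81\epsilon^2}\Big(\frac{27}{16}\Big)^{\epsilon}\frac{\Gamma(1+2\epsilon)}{\Gamma(1-\epsilon)}\big[1+O(\epsilon^2)\big].
$$

The triple line has the pole $(-p^2/9+q^4/27)/\epsilon$, derived in Sec. IV B. Under the $p$ integral, $p^2G^3$ and $q^4G^3$ may be replaced by $\frac34G^2$ and $\frac14G^2$. The counterterm graph is thus $2/[27\epsilon^2\Gamma(1-\epsilon)]$, and

$$
\bar I_7=\frac4{81\epsilon^2}+\frac{a_7}{3\epsilon},\qquad a_7=-\frac2{27}\ln\frac{27}{16}=-0.038759.\tag{17}
$$

**Graph 8.** There is no subdivergence. Fixing $x_{12}=1$, we have $\bar I_8=P/(3\epsilon)$ with

$$
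P=\frac1{2\pi^2}\int\frac{d^3x_3\,d^3x_4}{x_{13}x_{23}x_{14}x_{24}x_{34}\,U}=1.40(2).\tag{18}
$$

The numerical value is obtained in Appendix A.

### B. Two-point graphs

The beta function also requires the two-point counterterms. To first order in $\rho$, each line is multiplied by $e^{-\rho x_e/2}$. The coefficients of $p^2$, $q^4$ and $\rho q^2$ are therefore found by inserting into Eq. (5)

$$
M_\perp=-\frac{r^2}6,\qquad M_\parallel=\frac{R^2}2,\qquad M_\rho=\frac R2\sum_ex_e .
$$

We use the cutoff $r<1$. For the two-loop graph $U=3r^2$ and $R=r/3$, which gives

$$
I_i^{(2)}=\frac{z_i}{\epsilon}\Big(\frac34\Big)^{\epsilon},\qquad (z_\perp,z_\parallel,z_\rho)=\Big(-\frac19,\ \frac1{27},\ \frac13\Big).\tag{19}
$$

These residues agree with Eqs. (40)–(42) and (51)–(53) of Ref. [8].

The only three-loop graph is a triangle with a single side $r$ and double sides $b,c$. Rule 1 gives

$$
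I_i^{(3)}=\frac12\int dr\,db\,dc\,(bc)^{\epsilon-2}\Big(\frac{2r+b+c}4\Big)^{\epsilon-1}M_i .
$$

Set $t=r/(b+c)$. Then $R=r/(1+2t)$ and $\sum_ex_e=r(2+t)/t$. Normalized to its value at $t=1$, the quantity $M_i/(2r+b+c)$ becomes

$$
\chi_\perp=\frac{3t}{1+2t},\qquad \chi_\parallel=\frac{27t}{(1+2t)^3},\qquad \chi_\rho=\frac{3(2+t)}{(1+2t)^2}.
$$

The poles at $b\to0$ and $c\to0$ lie at $t=1$. Separating them, we obtain

$$
I_i^{(3)}=\frac{4z_i}{3\epsilon}\Big(\frac34\Big)^{\epsilon}\Big[\frac1\epsilon+\lambda_i+O(\epsilon)\Big],\qquad
\lambda_i=\int_0^1dt\Big[\frac{2t^2}{1-t^2}+t\ln\frac{1+t}{1-t}\Big](\chi_i-1).\tag{20}
$$

The term with $\chi_i$ replaced by 1 has no finite part: for $r=1$ and $c<b$, the ranges $c<\frac12$ and $c>\frac12$ contribute $-\frac12\ln3$ and $+\frac12\ln3$.

Adding the counterterm $-2I_i^{(2)}/\epsilon$ gives

$$
\bar I_i^{(3)}=4z_i\Big(-\frac1{6\epsilon^2}+\frac{k_i}{3\epsilon}\Big),\qquad k_i=\lambda_i+\frac\ell2 .
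$$

The weight in Eq. (20) is the derivative of $\frac12(1+t^2)\ln\frac{1+t}{1-t}-t$. Integration by parts therefore reduces $\lambda_i$ to rational integrals and to $L_j=\int_0^1dt\,(1+2t)^{-j}\ln\frac{1+t}{1-t}$. The substitution $t\to(1-t)/(1+t)$ yields

$$
L_0=2\ln2,\quad L_1=\tfrac{\pi^2}{24}+\tfrac12\mathrm{Li}_2(\tfrac13),\quad L_2=\tfrac23\ln\tfrac32,\quad L_3=\tfrac29\big(1-\ln\tfrac32\big),\quad L_4=\tfrac{14}{81}\ln\tfrac32 .
$$

The result is

$$
\begin{aligned}
k_\perp&=\tfrac34L_1-\tfrac12\ln\tfrac32-\tfrac12+\tfrac\ell2=-0.113136,\\
k_\parallel&=\tfrac{27}4L_1-\tfrac{73}2\ln\tfrac32+\tfrac{23}2+\tfrac\ell2=0.856160,\\
k_\rho&=\tfrac32L_1-5\ln\tfrac32+2+\tfrac\ell2=1.008026.
\end{aligned}\tag{21}
$$

### C. RG functions and critical exponents

The two graphs of Sec. IV B enter the inverse propagator with the weights $-(N+2)g^2/18$ and $(N+2)(N+8)g^3/108$. Combining them with Eqs. (6) and (8), we arrive at our main result:

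$$
\begin{aligned}
\beta_g={}&-\epsilon g+\frac{N+8}6g^2-\Big[\frac{5N+22}9\,\ell-\frac{4(N+2)}{243}\Big]g^3\\
&+\Big[\Big(\frac{3a_3}2+\frac{3a_5}4\Big)S_a+\Big(\frac{3a_3}2+6a_6\Big)S_b+\frac{5N+22}{27}P\\
&\qquad+(N+2)(N+8)\Big(\frac{a_7}{54}-\frac{9k_\perp-k_\parallel}{1458}\Big)\Big]g^4+O(g^5),
\end{aligned}\tag{22}
$$

$$
\gamma_\tau=-\frac{N+2}6\Big\{g-\ell g^2+\Big[\frac{N+8}{18}(a_3+4a_6)+\frac{N+2}{18}(3a_5+2a_7)\Big]g^3\Big\}+O(g^4),\tag{23}
$$

$$
\gamma_i=-\frac{N+2}9\,z_i\,g^2\Big[1-\frac{N+8}3k_i\,g\Big]+O(g^4),\qquad i=\perp,\parallel,\rho .\tag{24}
$$

Together with Eq. (7), these functions determine the exponents through order $\epsilon^3$ for any $N$.

The combinatorics can be checked on the isotropic theory. Inserting its residues $(\ell,a_3,a_5,a_6,a_7,P)=(\frac12,-\frac14,\frac14,\frac12,-\frac9{32},\frac32\zeta(3))$ into Eq. (8) returns the known three-loop vertex and mass counterterms [11].

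We now specialize to $N=1$. With $\bar\epsilon=2\epsilon/3$, the fixed point is

$$
g^*=\bar\epsilon+0.542442\,\bar\epsilon^2+\big(0.070100-\tfrac23P\big)\bar\epsilon^3+O(\epsilon^4).
$$

Let $\hat f_3$ denote the $\epsilon^3$ coefficient of an exponent on the line $d=m+3$. For $1/\nu_\perp$ we find

$$
\hat f_3=\frac8{27}\Big[\frac{3a_3}4+a_6+\frac P3+\frac{9k_\perp+k_\parallel}{162}-2\ell^2-\frac{4\ell}{81}+\frac{809}{59049}\Big].\tag{25}
$$

Setting $m=2-2\epsilon$ in Eq. (3) shows that

$$
f_3(2)=\hat f_3+2f_2'(2).\tag{26}
$$

The slopes $f_2'(2)$ are derived in closed form in Appendix B. Table II collects the results. Its second-order column agrees with Ref. [8].

**Table II.** Expansion coefficients for $N=1$.

| $F$ | $f_0+f_1\epsilon$ | $f_2(2)$ | $\hat f_3$ | $f_2'(2)$ | $f_3(2)$ |
|---|---|---|---|---|---|
| $1/\nu_\perp$ | $2-\epsilon/3$ | $-0.07307$ | $\frac{8P}{81}-0.07037$ | $0.01854$ | $\frac{8P}{81}-0.03329$ |
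| $\omega$ | $\epsilon$ | $-0.36163$ | $\frac{16P}{27}+0.18827$ | $0.11347$ | $\frac{16P}{27}+0.41521$ |
| $\varphi/\nu_\perp$ | $1$ | $-0.05487$ | $0.05331$ | $-0.02516$ | $0.00300$ |
| $\eta_\perp$ | $0$ | $0.01646$ | $0.01563$ | $-0.00086$ | $0.01390$ |
| $\eta_\parallel$ | $0$ | $-0.01097$ | $0.01085$ | $-0.00250$ | $0.00586$ |

For the biaxial scalar point, $m=2$, this gives up to $O(\epsilon^4)$

$$
\begin{aligned}
\nu_\perp&=\tfrac12+\tfrac{\epsilon}{12}+0.03216\,\epsilon^2-0.0178(5)\,\epsilon^3,\\
\nu_\parallel&=\tfrac14+\tfrac{\epsilon}{24}+0.01334\,\epsilon^2-0.0107(3)\,\epsilon^3,\\
\varphi&=\tfrac12+\tfrac{\epsilon}{12}+0.00472\,\epsilon^2-0.0209(5)\,\epsilon^3,\\
\omega&=\epsilon-0.36163\,\epsilon^2+1.245(12)\,\epsilon^3,\\
\theta&=\tfrac12-0.00549\,\epsilon^2-0.00274\,\epsilon^3 .
\end{aligned}\tag{27}
$$

The uncertainties come from $P$ alone.

### D. The uniaxial point in $d=3$

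The straight line $(d,m)=(5-2s,\,2-s)$ has $\epsilon=3s/2$ and reaches $(3,1)$ at $s=1$. The coefficient of $s^3$ in any exponent is $\frac{27}8f_3(2)-\frac94f_2'(2)$. Table II therefore fixes the expansion along this line exactly through third order. For example,

$$
\nu_\perp^{-1}=2-\frac s2-0.16442\,s^2+\Big(\frac P3-0.15407\Big)s^3+O(s^4).\tag{28}
$$

The rest of this subsection is extrapolation. We use Eq. (3) at $\epsilon=3/2$ with the known coefficients $f_2(1)$ [8], which changes the series in $s$ only at fourth order. For $1/\nu_\perp$, $\eta_\perp$, $\eta_\parallel$ and $\varphi/\nu_\perp$ these coefficients are $-0.09290$, $0.01739$, $-0.00826$ and $-0.02781$.

For the first two exponents the isotropic values $f_3(0)=0.12453$ and $0.01869$ are also known [11]. They are close to our values at $m=2$, namely $0.105$ and $0.0139$, so we take the midpoints $f_3(1)\approx0.115$ and $0.0163$. For the other two exponents we use $f_3(2)$.

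The series for $1/\nu_\perp$ alternates, and we sum it with the Padé approximant

$$
\nu_\perp^{-1}=2-\frac\epsilon3+\delta,\qquad \delta=\frac{f_2\epsilon^2}{1-f_3\epsilon/f_2}.\tag{29}
$$

This gives $\delta=-0.0733$, or $\nu_\perp=0.701$.

The approximant can be calibrated on the isotropic model at the same $\epsilon$, that is, in $d=2.5$. There it gives $\delta=-0.1018$. The conformal bootstrap gives the scaling dimensions $0.30341$ and $1.17625$ for the spin and energy operators [13], which corresponds to $\delta=-0.1763$. Correcting our $\delta$ by the ratio of these two values yields $\nu_\perp=0.728$, and correcting it by their difference yields $0.739$. We adopt the mean, $0.734$.

The other three series are summed directly. For $\eta_\perp$ we obtain $0.094$. The same sum for the isotropic model gives $0.105$, against the bootstrap value $0.107$, so we adopt $0.096$. We further find $\eta_\parallel=-0.019+0.020$ and $\varphi/\nu_\perp=0.95$. The exponents $\theta$ and $\nu_\parallel$ follow from Eq. (2).

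**Table III.** Exponents for $(d,m,N)=(3,1,1)$. The first three rows are as quoted in Ref. [3].

| | $\theta$ | $\eta_\perp$ | $\nu_\perp$ | $\eta_\parallel$ | $\nu_\parallel$ | $\varphi$ |
|---|---|---|---|---|---|---|
| $O(\epsilon^2)$ [7,8] | 0.47 | 0.039 | 0.709 | $-0.019$ | 0.348 | 0.677 |
| Improved $O(\epsilon^2)$ [8] | 0.47 | 0.124 | 0.746 | $-0.019$ | 0.348 | 0.715 |
| Derivative expansion [3] | 0.455(11) | 0.125(31) | 0.679(12) | $-0.12(3)$ | 0.309(9) | 0.48(12) |
| **Three loops** | **0.476(5)** | **0.096(10)** | **0.73(2)** | **0.00(2)** | **0.35(1)** | **0.70(7)** |

The third order moves $\theta$ further below $1/2$. It also nearly cancels the second-order term of $\eta_\parallel$, and so does not support a value as negative as $-0.12$.

To compare with simulations we use

$$
\alpha=2-(2+\theta)\nu_\perp,\qquad \beta=\tfrac12(\theta+\eta_\perp)\nu_\perp,\qquad \gamma=(2-\eta_\perp)\nu_\perp .
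$$

**Table IV.** Thermodynamic exponents.

| | $\alpha$ | $\beta$ | $\gamma$ |
|---|---|---|---|
| Derivative expansion [3] | 0.33 | 0.197 | 1.27 |
| **Three loops** | **0.18(5)** | **0.21(1)** | **1.40(4)** |
| Monte Carlo [4] | 0.18(2) | 0.238(5) | 1.36(3) |

All three of our values lie closer to the Monte Carlo data than those implied by Ref. [3], although a discrepancy remains for $\beta$. They are also close to the direct second-order sums $0.160$, $0.220$ and $1.399$ [8].

### E. Error estimates

The errors in Tables III and IV are estimates, not bounds. They have three sources.

*The constant $P$.* Varying $P$ over the whole range $1.36$–$1.48$ found in Appendix A moves $\nu_\perp$ by less than $0.002$ from its central value.

*The dependence on $m$.* At second order, where the answer is known, the midpoint rule errs by $2.5\%$ for $1/\nu_\perp$ and by $0.6\%$ for $\eta_\perp$. Replacing the midpoint by $f_3(2)$ in Eq. (29) changes $\nu_\perp$ by only $0.002$. For $\varphi/\nu_\perp$ we have no isotropic value. We allow its $f_3$ to vary between $m=2$ and $m=1$ as much as its $f_2$ does, which gives $\pm0.09$.

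*Truncation.* The line $d=m+3$ offers a test, because at $\epsilon=1$ it reaches the ordinary three-dimensional Ising model. There our series give $\eta=0.032$ and $\nu=0.614$, and the two calibrations raise the latter to $0.620$ and $0.623$. The accepted values are $0.036$ and $0.630$ [13]. For $\epsilon=3/2$ we assign roughly twice the remaining deviations, $0.02$ for $\nu_\perp$ and $0.01$ for $\eta_\perp$. For $\eta_\parallel$ we take the size of the last term.

Our error on $\nu_\perp$ is larger than the one quoted in Ref. [3], but the two intervals do not overlap. Table IV suggests that the latter is too narrow.

## V. Summary and outlook

We have obtained the three-loop RG functions of the Lifshitz model with three perpendicular dimensions for arbitrary $N$, Eqs. (22)–(24). They extend the thermal, crossover and correction-to-scaling exponents to third order, without approximating any integrand. The only constant not known in closed form is $P$.

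For the scalar uniaxial point in $d=3$, the resulting estimates confirm $\theta<1/2$. They point to larger correlation length and crossover exponents than the derivative expansion of Ref. [3], and to a much smaller $|\eta_\parallel|$.

Two steps remain open: a closed form for $P$, and the three-loop coefficients at fixed $m=1$. The present series also provide a benchmark for a complete fourth-order derivative expansion.

## Appendix A: Evaluation of the tetrahedron

We use prolate spheroidal coordinates $\xi=x_{13}+x_{23}$ and $\sigma=x_{13}-x_{23}$ for vertex 3, and $\xi',\sigma'$ for vertex 4. Let $f=x_{34}$. Summing the sixteen spanning trees gives

$$
U=(\xi\xi'+\xi+\xi')\Big(f+\frac{\xi+\xi'}4\Big)-\frac\Theta4,\qquad \Theta=A\sigma^2+A'\sigma'^2+2\sigma\sigma',
$$

with $A=1+\xi'$ and $A'=1+\xi$. Equation (18) becomes

$$
P=4\int_{1<\xi'<\xi}d\xi\,d\xi'\,\Big\langle\frac1{fU}\Big\rangle ,
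$$

where the average is uniform in $\sigma,\sigma'\in[-1,1]$ and in the relative azimuth $\psi$. The distance $f$ is given by

$$
4f^2=\xi^2+\xi'^2+\sigma^2+\sigma'^2-2-2\xi\xi'\sigma\sigma'-2\sqrt{(\xi^2-1)(\xi'^2-1)(1-\sigma^2)(1-\sigma'^2)}\,\cos\psi .
$$

Define

$$
x=\frac{\xi'}{\xi},\quad y=\frac1{\xi'},\quad t=xy,\quad n=1+y+t,\quad k=\frac{t^2y}{4n},\quad \Lambda=\frac{\operatorname{artanh}t}{t},
$$

and let $v=tf$ and $w=v+\frac{1+x}4-k\Theta$. Neumann's expansion of $1/f$ gives $\langle1/f\rangle=2t\Lambda$. Writing $E$ for the normalized average with weight $1/f$, we obtain

$$
P=4\int_0^1\!\!\int_0^1dx\,dy\;xy\,h,\qquad h=\frac{2\Lambda}{n}\,E\Big[\frac1w\Big].\tag{A1}
$$

The same expansion gives, in terms of Legendre functions,

$$
c_l\equiv E[P_l(\sigma)P_l(\sigma')]=\frac{P_l(\xi')Q_l(\xi)}{(2l+1)Q_0(\xi)},
$$

while averages of Legendre polynomials of unequal degree vanish. It also gives $\langle f\rangle=\langle f^2/f\rangle=\xi/3+(\xi^2+\xi'^2-2)t\Lambda/6$. Consequently,

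$$
\begin{gathered}
Ev=\frac1{2\Lambda},\qquad Ev^2=\frac1{6\Lambda}+\frac{1+x^2-2t^2}{12},\\
E\Theta=\frac{A+A'}3+2c_1,\qquad \operatorname{Cov}(v,\Theta)=-2c_1Ev,\\
\operatorname{Var}\Theta=\tfrac4{45}(A^2+A'^2)+\tfrac89(AA'+2)c_2+\tfrac{16}{15}(A+A')c_1+\tfrac49-4c_1^2 .
\end{gathered}
$$

These formulas fix the mean $\bar w$ and the variance $s^2$ of $w$ exactly.

The triangle inequalities confine $w$ between $w_-=\frac{3-x}4-k(4+\xi+\xi')$ and $w_+=\frac{3(1+x)}4$. For any constant $c$, the function $(w-w_\pm)(w-c)^2/w$ has a fixed sign. Averaging it and optimizing over $c$ gives

$$
B(w_+)\le E\Big[\frac1w\Big]\le B(w_-),\qquad B(w_*)=\frac1{\bar w}\Big[1+\frac{s^2(\bar w-w_*)}{w_*\,[\bar w(\bar w-w_*)+s^2]}\Big].\tag{A2}
$$

As a central estimate we use the uniform distribution with the same mean and variance, for which $E[1/w]=\operatorname{artanh}(\sqrt3s/\bar w)/(\sqrt3s)$. This is exact at $y=0$, where the spheroids become spheres.

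We integrate Eq. (A1) with the three-point Gauss rule for the weight $2x$ in each variable. The nodes are $0.21234$, $0.59053$, $0.91141$, and the weights are $0.13965$, $0.45848$, $0.40186$.

**Table V.** The integrand $h$ at the nine nodes.

| node $(x,y)$ | $\bar w$ | $s^2$ | lower | central | upper |
|---|---|---|---|---|---|
| (1,1) | 0.8019 | 0.00365 | 1.995 | 1.996 | 1.997 |
| (2,1) | 0.8919 | 0.02828 | 1.735 | 1.749 | 1.767 |
| (3,1) | 0.9657 | 0.06745 | 1.577 | 1.617 | 1.672 |
| (1,2) | 0.7951 | 0.00296 | 1.480 | 1.481 | 1.481 |
| (2,2) | 0.8552 | 0.02380 | 1.291 | 1.302 | 1.321 |
| (3,2) | 0.8835 | 0.05838 | 1.251 | 1.292 | 1.377 |
| (1,3) | 0.7854 | 0.00194 | 1.229 | 1.229 | 1.230 |
| (2,3) | 0.7966 | 0.01805 | 1.169 | 1.180 | 1.205 |
| (3,3) | 0.7293 | 0.04949 | 1.508 | 1.594 | 1.973 |
| weighted sum | | | 1.363 | 1.392 | 1.482 |

The bounds (A2) hold at each point, but the sums carry a quadrature error. This error is largest for the upper bound, which is the most singular at $x=y=1$.

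We made two checks.

1. Applied to $h=\Lambda$, the rule gives $1.1247$, against the exact value $4\ln2-\pi^2/6=1.1277$. The corner singularity of the true integrand is about twice as strong, so the central sum should be low by about $0.006$.
2. The identity $\sum_ex_e\partial_eU=3U$ and the symmetry of the tetrahedron allow $E[1/w]$ to be replaced by $2E[v/w^2]$ in Eq. (A1). This changes the integrand by up to $25\%$. With the same uniform distribution, and $v$ replaced by its linear regression on $w$, the sum is $1.388$.

We adopt $P=1.40(2)$.

## Appendix B: Slopes of the two-loop coefficients

Reference [8] expresses $f_2(m)$ through four integrals $j_\phi,j_\sigma,j_\rho,J_u$, defined in its Eqs. (43)–(50). Put

$$
h_1=\frac{j_\phi}{8-m},\qquad h_2=\frac{j_\sigma}{8m(m+2)},\qquad h_3=\frac{3j_\rho}{m}.
$$

For $N=1$, its Eqs. (61)–(67) read

$$
\begin{gathered}
f_2^{1/\nu_\perp}=-\tfrac29J_u-\frac{mh_2+(m+4)h_1}{162},\qquad f_2^{\omega}=-\tfrac43J_u-\frac{mh_2-(8-m)h_1}{54},\\
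f_2^{\varphi/\nu_\perp}=\frac{h_2-h_1-h_3}{27},\qquad f_2^{\eta_\perp}=\frac{2h_1}{27},\qquad f_2^{\eta_\parallel}=-\frac{4h_2}{27}.
\end{gathered}\tag{B1}
$$

Let $a=(m-2)/4$. Introduce independent variables $u_i\in[0,1]$ with density $2au(1-u^2)^{a-1}$, continued analytically in $a$, and denote their average by $E$. Their moments are

$$
Eu^k=\frac{\Gamma(1+a)\Gamma(1+k/2)}{\Gamma(1+a+k/2)}.
$$

Comparison with the series (12) of Ref. [8] shows that the scaling function of the propagator is proportional to $E\,e^{-uv^2/4}$, where $v=x_\parallel/\sqrt{x}$. Inserting $(\nabla_\parallel\phi)^2/2$ into a line adds the factor $1/(2u)$. The function in Eq. (28) of that paper is similarly proportional to $E\int_0^u(ds/s)(e^{-sv^2/4}-1)$.

The four integrals are then Gaussian in $v$. With $w_j=u_1+\dots+u_j$ and $C=\sqrt\pi/[2\Gamma(\frac32-a)\Gamma(1+a)]$, they become

$$
\begin{gathered}
h_1=\frac{4C}{8-m}E\,w_3^{-1-2a},\qquad h_2=2C\,E\,w_3^{-3-2a},\qquad h_3=12C\,E\,u_1^{-1}w_3^{-2-2a},\\
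J_u=1+\frac{\psi(1)-\psi(\frac32-a)}2+2C\,E\int_0^{u_3}\frac{ds}s\big[(w_2+s)^{-1-2a}-w_2^{-1-2a}\big],
\end{gathered}\tag{B2}
$$

where $\psi$ is the digamma function. At $a=0$ all $u_i$ equal 1, and $(h_1,h_2,h_3,J_u)=(\frac29,\frac2{27},\frac43,\ell)$.

To first order in $a$ we have $C=1+(2-2\ln2)a$ and

$$
EF(u)=F(1)+a\,\mathcal DF,\qquad \mathcal DF=\int_0^1\frac{2u\,[F(u)-F(1)]}{1-u^2}\,du .
$$

Partial fractions give

$$
\begin{aligned}
\mathcal D\frac3{2+u}&=2\ln\tfrac98, & \mathcal D\frac{27}{(2+u)^3}&=\tfrac{15}2+2\ln\tfrac32-26\ell,\\
\mathcal D\frac9{(2+u)^2}&=2+2\ln\tfrac32-8\ell, & \mathcal D\frac9{u(2+u)^2}&=2\ln\tfrac32+10\ell-1 .
\end{aligned}
$$

The $a$ derivative of the average in $J_u$ has three parts:

- from the exponent, $\ln2\,\ln\frac32-\mathrm{Li}_2(\frac13)$;
- from $u_3$, $\frac{\pi^2}{24}-\frac14\ln^23$;
- from $u_1$ and $u_2$ together, $2\mathrm{Li}_2(\frac13)-\frac{\pi^2}6+\frac{\ell^2}2+4\ln2-3\ln\frac32-1$.

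Collecting terms, the derivatives with respect to $m$ at $m=2$ are

$$
\begin{gathered}
\frac{h_1'}{h_1}=\frac23-\frac{5\ell}2,\qquad \frac{h_2'}{h_2}=\frac{49}8-\frac{41\ell}2,\qquad \frac{h_3'}{h_3}=\frac54-\frac{5\ell}2,\\
J_u'=\tfrac12\mathrm{Li}_2(\tfrac13)+\tfrac18\ln^23+2\ell-1 .
\end{gathered}\tag{B3}
$$

Numerically, $(h_1',h_2',h_3',J_u')=(-0.01168,\,0.01685,\,0.7077,\,-0.0907)$. Central differences of the values tabulated at $m=1$ and $m=3$ in Ref. [8] give $(-0.0118,\,0.0171,\,0.71,\,-0.092)$. Inserting Eq. (B3) into Eq. (B1) yields the slopes in Table II.
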